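\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\widehat\Delta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On powers of Pl\"ucker coordinates beyond regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
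\maketitle

\begin{abstract}
Lenz proved that for $k\ge0$, $k\neq1$, the $k$th power of a real Pl\"ucker vector is a Pl\"ucker vector up to signs exactly when its matroid is regular. He also showed that this fails over $\CC$ and for negative $k$. We solve the problem for every integer exponent over every field of characteristic zero, and for every real exponent over $\R$. Depending on $k$, regular matroids are replaced by near-regular, sixth-root-of-unity or golden-mean matroids, or by sums of the last two kinds. For absolute values of complex Pl\"ucker coordinates and any real $k\ge0$, $k\ne1$, the matroids that occur are exactly the sixth-root-of-unity matroids.
\end{abstract}

\section{Introduction}

\begin{Theorem}\label{Thm:Main}
Let $\K$ be a field of characteristic $0$ and let $k\neq1$ be an integer.
\begin{enumerate}
\item[(i)] Let $X\in\K^{d\times N}$ have rank $d$. A matrix $Y\in\K^{d\times N}$ with $\Delta_I(Y)=\pm\Delta_I(X)^k$ for all $I\in\binom{[N]}d$ exists if and only if each cross ratio $\lambda$ of $X$ satisfies
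\begin{equation}\label{eq:Sk}
 \pm\lambda^k\pm(1-\lambda)^k=1\quad\text{for some choice of signs.}
\end{equation}
\item[(ii)] If $\K$ is algebraically closed, the matroids represented by such matrices $X$ are exactly
\begin{itemize}
\item the regular matroids, if $k=0$;
\item the near-regular matroids, if $3\mid k$ and $k\neq0$;
\item the sixth-root-of-unity matroids, if $3\nmid k$ and $k\neq-1$;
\item the matroids built from golden-mean and sixth-root-of-unity matroids by direct sums and $2$-sums, if $k=-1$.
\end{itemize}
\end{enumerate}
\end{Theorem}

Here $\Delta_I(X)$ is the maximal minor with column set $I$, the signs may depend on $I$, and $0^k:=0$ for all $k$. The terms $\alpha,\beta,\gamma$ of a three-term Grassmann--Pl\"ucker relation
\[
 \underbrace{\Delta_{Je_1e_2}\Delta_{Je_3e_4}}_{\alpha}
 +\underbrace{(-\Delta_{Je_1e_3}\Delta_{Je_2e_4})}_{\beta}
 +\underbrace{\Delta_{Je_1e_4}\Delta_{Je_2e_3}}_{\gamma}=0,
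\]
taken in any order, form a \emph{Pl\"ucker triple} if none of them vanishes. This happens precisely when $e_1,\dots,e_4$ form a $U_{2,4}$ after contracting $J$. The \emph{cross ratios} of $X$ are the quotients $-\alpha/\beta$ obtained from its Pl\"ucker triples. With $\lambda$, also $1/\lambda$ and $1-\lambda$ are cross ratios.

Throughout, $\zeta$ is a primitive sixth root of unity and $\varphi=(1+\sqrt5)/2$. A matroid is \emph{near-regular}, \emph{sixth-root-of-unity} or \emph{golden-mean} if it has a representation whose non-zero maximal minors lie in $\{\pm z^i(1-z)^j\}\subseteq\Q(z)$, in $\{\zeta^i\}\subseteq\CC$ or in $\{\pm\varphi^i\}\subseteq\R$, respectively ($i,j\in\Z$). The first two classes appear in Whittle's classification of ternary matroids \cite{Whittle}.

\smallskip
Our starting point is a theorem of Lenz \cite[Theorem~1.1]{Lenz}. It says that over an ordered field and for an integer $k\ge0$, $k\ne1$, the matrix $Y$ exists if and only if $X$ represents a regular matroid. Over $\R$, the exponent may be any non-negative real number other than $1$, provided that one compares absolute values. Lenz gave representations of $U_{2,4}$ which show that the statement fails over $\CC$ and for negative exponents \cite[Proposition~2.5]{Lenz}. Theorem~\ref{Thm:Main}, and its analogues for real exponents in Section~\ref{Sec:Results}, describe all such counterexamples.

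The other earlier result closest to ours is due to Choe--Oxley--Sokal--Wagner \cite[Section~8]{COSW}. They proved that a matroid has a complex representation whose non-zero minors have modulus $1$ if and only if it is a sixth-root-of-unity matroid. This is the case $k=0$ of Theorem~\ref{Thm:Complex}. Coordinate-wise powers of general varieties were studied by Dey--G\"orlach--Kaihnsa \cite{DGK}.

We pass from small minors to arbitrary matroids with the theory of foundations of Baker--Lorscheid \cite{BL} and Baker--Lorscheid--Zhang \cite{BLZ}. What remains is a problem about five points on a projective line. For $k\ge0$, it is solved by a theorem of Schoenberg \cite{Schoenberg}. Both of these tools were also used by Baker--Huh--Kummer--Lorscheid \cite{BHKL}, in their work on powers of coefficients that satisfy triangle inequalities. For $k\le-2$, absolute values do not suffice (Example~\ref{Ex:Negative}), and the argument in Section~\ref{Sec:Negative} is the main new ingredient.

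\subsection*{Organisation of this article}
Section~\ref{Sec:Results} contains the remaining statements and some examples. Section~\ref{Sec:Background} collects what we need about foundations. Five points on a line are treated in Sections~\ref{Sec:Five} and~\ref{Sec:Negative}. All main results are then deduced in Section~\ref{Sec:Proofs}.

\section{Main results}\label{Sec:Results}

All matrices have full row rank. We call a matrix $Y$ as in Theorem~\ref{Thm:Main} a \emph{signed $k$th power} of $X$. If $\K\in\{\R,\CC\}$ and $k\in\R$, an \emph{absolute $k$th power} of $X$ over $\K$ is a matrix $Y\in\K^{d\times N}$ with $|\Delta_I(Y)|=|\Delta_I(X)|^k$ for all $I$. We write $S_k=S_k(\K)$ for the set of all $\lambda\in\K\setminus\{0,1\}$ that satisfy \eqref{eq:Sk}.

\subsection{Real exponents}

Together with Lenz's theorem, the next result covers all real exponents over $\R$. For $k<0$, let $t_k$ be the unique positive solution of $t^k+(1+t)^k=1$. Note that $t_k>1$.

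\begin{Theorem}[real, negative exponents]\label{Thm:Real}
Let $k<0$ be real. A real matrix has an absolute $k$th power over $\R$ if and only if the moduli in each of its Pl\"ucker triples are proportional to $1,\,t_k,\,1+t_k$ in some order. The matroids of these matrices are exactly the near-regular matroids if $k\neq-1$, and exactly the golden-mean matroids if $k=-1$.
\end{Theorem}

\begin{Theorem}[complex, absolute values]\label{Thm:Complex}
Let $k\ge0$, $k\neq1$ be real. A complex matrix $X$ has an absolute $k$th power over $\CC$ if and only if it represents a sixth-root-of-unity matroid and $|\lambda|^k+|1-\lambda|^k\ge1$ holds for each cross ratio $\lambda$ of $X$. Every sixth-root-of-unity matroid has such a representation.
\end{Theorem}

The inequality is automatic for $0\le k<1$. In that range the answer depends only on the matroid, as it does in Lenz's theorem.

\subsection{The variety of Pl\"ucker vectors with a signed power}

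The complex Pl\"ucker vectors that have a signed $k$th power were considered in \cite[Section~3.3]{Lenz}, where the case $k=2$, $d=2$, $N=4$ was worked out by computer. We can count their orbits under scaling of the columns. The notation $F_M$, $\UU$, $\HH$ is explained in Section~\ref{Sec:Background}.

\begin{Corollary}\label{Cor:Count}
Let $k\in\Z$ with $|k|\ge2$. Let $s_k$ be $4k-6$ for $k>0$ and $8|k|$ for $k<0$, in both cases decreased by $2$ if $k\equiv1\pmod 3$. Let $M$ be a sixth-root-of-unity matroid with foundation $F_M\cong\UU^{\otimes r}\otimes\HH^{\otimes h}$. In the stratum of $M$ in the complex Grassmannian, the points with a signed $k$th power form exactly $s_k^r\,2^h$ torus orbits, unless $3\mid k$ and $h>0$. In that case, and in the strata of all other matroids, there are no such points.
\end{Corollary}

\subsection{Positive characteristic}

\begin{Theorem}[arbitrary fields]\label{Thm:AnyField}
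Let $k$ be an integer.
\begin{enumerate}
\item[(i)] Over any field, a matrix has a signed $k$th power if and only if the induced representation of each minor isomorphic to $U_{2,4}$, $U_{2,5}$ or $U_{3,5}$ has one.
\item[(ii)] If $k\ne\pm1$, then Theorem~\ref{Thm:Main} holds for all fields of characteristic $p>p_0$, where $p_0$ depends only on $k$.
\end{enumerate}
\end{Theorem}

Some primes must be excluded in (ii), since in characteristic $p$ the Frobenius map gives every matrix a $p$th power.

\subsection{Examples}

For distinct $x_1,\dots,x_4\in\K$, the matrix
\begin{equation}\label{eq:Normal}
 X(x)=\begin{pmatrix}x_1&x_2&x_3&x_4&1\\1&1&1&1&0\end{pmatrix}
\end{equation}
represents $U_{2,5}$. Its maximal minors are $-1$ and the differences $x_i-x_j$.

\begin{Example}
For $x=(-\varphi,0,1,\varphi^2)$, all differences are of the form $\pm\varphi^i$. The conjugation $\varphi\mapsto-\varphi^{-1}$ therefore turns $X(x)$ into a signed $(-1)$st power of itself. By Theorem~\ref{Thm:Main}, no integer $k\neq\pm1$ admits an example with matroid $U_{2,5}$ in characteristic $0$.
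\end{Example}

\begin{Example}\label{Ex:Negative}
Theorem~\ref{Thm:Complex} fails for every $k<0$. Let $x=(e^{-i\theta},1,e^{i\theta},0)$ with $0<\theta\le\pi/3$, and put $l=2\sin(\theta/2)$ and $L=2\sin\theta$. Since $L^k\le l^k$, there is a triangle with sides $l^k,l^k,L^k$, and its circumradius lies between $l^k/2$ and $l^k/\sqrt3$. The circumradius tends to infinity as $\theta\to0$ and is less than $1$ at $\theta=\pi/3$. So it equals $1$ for some $\theta$. Let $y$ consist of the vertices, with the apex as $y_2$, and the circumcentre. Then $X(y)$ is an absolute $k$th power of $X(x)$, although $U_{2,5}$ is not a sixth-root-of-unity matroid.
\end{Example}

Apart from the classes of matroids in the characteristics and exponents not covered by Theorem~\ref{Thm:AnyField}(ii), we leave the following case open.

\begin{Question}
For $k<0$, which matroids have a complex representation with an absolute $k$th power over $\CC$?
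\end{Question}

\section{Background on foundations of matroids}\label{Sec:Background}

We refer to \cite{Oxley} for matroid theory. A \emph{rescaling} replaces $X$ by $TXD$, where $T$ is invertible and $D$ is invertible and diagonal. It preserves the cross ratios and the existence of a signed or absolute $k$th power. Up to signs and a common factor, the Pl\"ucker coordinates of a minor or of the dual of $X$ are among those of $X$. Hence the existence of a power passes to minors and duals, and their cross ratios are cross ratios of $X$. We call $U_{2,5}$ and $U_{3,5}$ the \emph{large uniform minors}.

\subsection{Pastures and foundations}

A \emph{pasture} $F$ consists of an abelian group $F^\times$ with an element $-1$, an absorbing element $0$, and a set of unordered \emph{null triples} $a+b+c$. This set is closed under scaling, and $a+b+0$ is null exactly when $b=-a$. Morphisms are multiplicative maps that preserve $0$, $1$ and null triples. Every field is a pasture. Pastures have colimits, and the coproduct is written $\otimes$.

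An \emph{$F$-representation} of a matroid $M$ of rank $d$ on $E$ is an alternating map $E^d\to F$ which is non-zero exactly on the bases and for which all three-term Grassmann--Pl\"ucker relations are null. Over a field, these are exactly the Pl\"ucker vectors of the matrices that represent $M$ (see \cite{BL}). Rescalings and cross ratios make sense over any pasture.

We need three pastures. Each is generated by $-1$ and two elements $z,z'$ with $z+z'=1$.
\begin{center}
\begin{tabular}{c|c|c}
 & further relations & morphisms $f$ to a field $\K$\\\hline
$\UU$ & none & $f(z)\in\K\setminus\{0,1\}$ arbitrary\\
$\DD$ & $z=z'$ & $f(z)=1/2$\\
$\HH$ & $zz'=1,\ z^3=-1$ & $f(z)^2-f(z)+1=0$
\end{tabular}
\end{center}

\begin{Theorem}[Baker--Lorscheid, Baker--Lorscheid--Zhang]\label{Thm:Found}
Let $M$ be a matroid.
\begin{enumerate}
\item[(i)] {\rm\cite{BL}} There are a pasture $F_M$, the \emph{foundation}, and an $F_M$-representation $\hD$ of $M$ such that for each pasture $F$, the map $f\mapsto f\circ\hD$ is a bijection from the morphisms $F_M\to F$ to the rescaling classes of $F$-representations of $M$. The group $F_M^\times$ is generated by $-1$ and the cross ratios of $\hD$.
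\item[(ii)] {\rm\cite[Theorem~B]{BL}} If $M$ has no large uniform minor, then $F_M$ is a finite tensor product of copies of $\UU$, $\DD$, $\HH$, $\F_2$ and $\F_3$.
\item[(iii)] {\rm\cite[Theorem~B]{BLZ}} $F_M$ is the colimit, along minor embeddings, of the foundations of the embedded minors of $M$ of the following types: $U_{2,4}$, its one-element series and parallel extensions, $U_{2,4}\oplus U_{1,2}$, $U_{2,5}$, $U_{3,5}$, the Fano matroid and its dual.
\end{enumerate}
\end{Theorem}

In the situation of (ii), we write $z_j,z_j'$ for the generators of the $j$th factor of type $\UU$, $\DD$ or $\HH$. The factors $\F_2$ and $\F_3$ do not occur if $M$ is representable in a characteristic other than $2$ and $3$. If there are no factors at all, then $F_M=\{0,\pm1\}$ and $M$ is regular.

\begin{Corollary}\label{Cor:Classes}
A matroid is sixth-root-of-unity if and only if it has no large uniform minor and all factors of its foundation are $\UU$ or $\HH$. It is near-regular if and only if, in addition, no factor is $\HH$.
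\end{Corollary}

\begin{proof}
The two classes consist of the $\HH$-representable and the $\UU$-representable matroids. There are morphisms $\UU\to\HH\to\F_3$. This gives sufficiency, and shows that both classes are ternary and so have no large uniform minors. Next, $\HH$ maps to both $\CC$ and $\F_4$, which none of $\DD$, $\F_2$, $\F_3$ does. Finally, $\UU$ maps to $\R$ and $\HH$ does not.
\end{proof}

\subsection{Powers as morphisms}

\begin{Lemma}\label{Lem:Translate}
Let $X$ represent $M$ over $\K$ and let $f:F_M\to\K$ be the corresponding morphism.
\begin{enumerate}
\item[(i)] $X$ has a signed $k$th power if and only if there is a morphism $g:F_M\to\K$ with $g(t)=\pm f(t)^k$ for all $t$. The same holds for absolute powers, with the condition $|g(t)|=|f(t)|^k$. It suffices to check these conditions on generators.
\item[(ii)] If $z,z'\in F_M^\times$ satisfy $z+z'=1$, then $f(z)$ is a cross ratio of $X$.
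\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The conditions are multiplicative in $t$. The morphism $g$ of a power $Y$ satisfies them on $-1$ and on the cross ratios of $\hD$, hence everywhere. Conversely, $g\circ\hD$ is a power of $f\circ\hD$, which is a rescaling of the Pl\"ucker vector of $X$.

(ii) Let $F$ be the pasture obtained from $F_M$ by discarding each null triple with three non-zero terms that is not a multiple of a Pl\"ucker triple of $\hD$. Then $\hD$ is still an $F$-representation, so it corresponds to a morphism $F_M\to F$. This morphism fixes $-1$ and all cross ratios, so it is the identity map. Hence nothing was discarded, and $z+z'-1$ is a multiple of a Pl\"ucker triple.
\end{proof}

\section{On five points on a line}\label{Sec:Five}

Every representation of $U_{2,5}$, with its columns in any order, can be rescaled to the form \eqref{eq:Normal}. The matrix $X(x)$ has a signed $k$th power if and only if there are $y_1,\dots,y_4$ with
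\begin{equation}\label{eq:Diff}
 y_i-y_j=\pm(x_i-x_j)^k\qquad(1\le i<j\le4).
\end{equation}
Indeed, a row operation of determinant $1$ makes the last column of the power equal to $(1,0)^T$. The other entries of its second row are then $\pm1$, and can be made $1$ by changing signs of columns. In the same way, absolute powers correspond to solutions of $|y_i-y_j|=|x_i-x_j|^k$.

The first lemma is a special case of Schoenberg's theorem \cite{Schoenberg} on powers of Euclidean distances. We include the standard proof.

\begin{Lemma}\label{Lem:Schoenberg}
Let $k\ge0$, $k\neq1$. No complex representation of $U_{2,5}$ has an absolute $k$th power.
\end{Lemma}

\begin{proof}
Suppose that $|y_i-y_j|=|x_i-x_j|^k$. Exchanging $x$ and $y$ if necessary, we may assume that $k<1$. Four points in the plane are affinely dependent, so there is $\mu\in\R^4\setminus\{0\}$ with $\sum\mu_j=0$ and $\sum\mu_jy_j=0$. Expanding the squares gives
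\[
 0=\sum_{i,j}\mu_i\mu_j|y_i-y_j|^2=\sum_{i\ne j}\mu_i\mu_j|x_i-x_j|^{2k}.
\]
For $k=0$, the right-hand side is $-\sum\mu_j^2<0$. For $0<k<1$, rotation invariance and scaling show that $|x|^{2k}=c\int_{\R^2}(1-\cos\langle x,\xi\rangle)|\xi|^{-2-2k}\,d\xi$ for some $c>0$. So the right-hand side equals
\[
 -c\int_{\R^2}\Bigl|\sum_j\mu_je^{i\langle x_j,\xi\rangle}\Bigr|^2|\xi|^{-2-2k}\,d\xi .
\]
This is negative, because distinct characters are linearly independent.
\end{proof}

\begin{Lemma}\label{Lem:Signs}
Let $\K$ have characteristic $0$ and let $k\in\Z$. If all cross ratios of $X(x)$ lie in $S_k$, then $X(x)$ has a signed $k$th power.
\end{Lemma}

\begin{proof}
Since $S_0=\emptyset$, we have $k\ne0$. By assumption, each Pl\"ucker triple satisfies a relation $\pm\alpha^k\pm\beta^k\pm\gamma^k=0$. Put $e_{ij}=(x_i-x_j)^k$ and $t_i=\pm e_{i4}$ for $i\le3$. The columns $\{i,j,4,5\}$ give $e_{ij}=\pm(t_i-\eps_{ij}t_j)$ with $\eps_{ij}=\pm1$, for $i<j\le3$. Changing the sign of one $t_i$ changes two of the $\eps_{ij}$, so we may assume that all three are equal. If they are $1$, then $y=(t_1,t_2,t_3,0)$ solves \eqref{eq:Diff}.

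Suppose that they are $-1$. The columns $\{1,2,3,5\}$ give $\pm(t_1+t_2)\pm(t_1+t_3)\pm(t_2+t_3)=0$. As $2t_i\neq0$, this forces $t_1+t_2+t_3=0$. Thus $e_{12}=\pm t_3$, $e_{13}=\pm t_2$ and $e_{23}=\pm t_1$. The columns $\{1,2,3,4\}$ now give $\pm t_1^2\pm t_2^2\pm t_3^2=0$. The three signs agree, since for instance $t_1^2+t_2^2-t_3^2=-2t_1t_2\neq0$. So the first two elementary symmetric functions of $t_1,t_2,t_3$ vanish, and $t_1^3=t_2^3=t_3^3$. Embedding $\Q(x_1,\dots,x_4)$ into $\CC$, we obtain four equidistant points in the plane, which is impossible.
\end{proof}

\begin{Lemma}\label{Lem:Pentagon}
Let $t>1$. If the moduli in each Pl\"ucker triple of a real representation of $U_{2,5}$ are proportional to $1,t,1+t$ in some order, then $t=\varphi$.
\end{Lemma}

\begin{proof}
We may assume that $x_1<x_2<x_3<x_4$. Let $g_i=x_{i+1}-x_i$. The numbers $g_2/g_3<(g_1+g_2)/g_3$ both lie in $\{1/t,t\}$, so $g_3=tg_2$ and $g_1+g_2=tg_3$. By symmetry, $g_1=tg_2$. Hence $t+1=t^2$.
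\end{proof}

\section{On negative exponents}\label{Sec:Negative}

\begin{Proposition}\label{Prop:Negative}
Let $n\ge2$ be an integer. No complex representation of $U_{2,5}$ has a signed $(-n)$th power.
\end{Proposition}

The idea is the following. For an extremal labelling, the points $x_1,\dots,x_4$ must be close to a square. The right angle between its sides then forces $n$ to be even, while the right angle between its diagonals forces $n+1$ to be even.

\subsection{Preliminary estimates}

\begin{Lemma}\label{Lem:120}
Every complex representation of $U_{2,5}$ has a Pl\"ucker triple with $|\gamma|^2\ge3|\alpha\beta|$.
\end{Lemma}

\begin{proof}
Let $c_1,\dots,c_5$ be the columns. Hermitian $(2\times2)$-matrices form a real vector space of dimension $4$, so $\sum\mu_jc_jc_j^*=0$ for some $\mu\in\R^5\setminus\{0\}$. After relabelling and possibly negating $\mu$, we have $\mu_1,\mu_2,\mu_3\ge0$. Rescaling to the form \eqref{eq:Normal} multiplies the $\mu_j$ by positive numbers. The relation then yields $\sum_{j\le4}\mu_j=0$ and $\sum_{j\le4}\mu_jx_j=0$, where $\mu_1,\dots,\mu_4$ are not all zero. So $x_4$ lies in the convex hull of $x_1,x_2,x_3$. Therefore two of the vectors $x_j-x_4$, say $\alpha$ and $-\beta$, enclose an angle of at least $2\pi/3$. The law of cosines gives $|\gamma|^2\ge|\alpha|^2+|\beta|^2+|\alpha\beta|\ge3|\alpha\beta|$.
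\end{proof}

Let $\Sigma=\{t\in\CC:|\Im t|\le\pi/2\}$. We will repeatedly use the identity $|\sinh t|^2=\sinh^2(\Re t)+\sin^2(\Im t)$. Since $\eta/\sin\eta$ increases on $(0,\pi/2]$ and $\frac32\arcsin^2\sqrt{2/3}=1.368\ldots<\frac{11}8$, it implies
\begin{equation}\label{eq:Arc}
 |t|^2\le\tfrac{11}8|\sinh t|^2\qquad\text{if $t\in\Sigma$ and }|\sinh t|^2\le\tfrac23 .
\end{equation}
For $|t|^2\le2$, Euler's product gives $\sinh t=te^{\ell(t)}$ with $\ell(t)=\sum_{j\ge1}\log\bigl(1+t^2/(\pi j)^2\bigr)$, and
\begin{equation}\label{eq:Ell}
 |\ell(t)|\le\frac{|t|^2}{6(1-2/\pi^2)}\le\frac{|t|^2}4 .
\end{equation}

\subsection{Proof of Proposition~\ref{Prop:Negative}}

Suppose that there is a representation with a signed $(-n)$th power.

\smallskip\noindent\emph{Step 1: an extremal labelling.}
Let $R$ be the maximum of $|\gamma|/|\alpha\beta|^{1/2}$ over all Pl\"ucker triples. It is invariant under rescaling, and $R\ge\sqrt3$ by Lemma~\ref{Lem:120}. Label the columns so that the maximum is attained on $\{1,2,3,4\}$ with $\gamma=\pm\Delta_{13}\Delta_{24}$. Rescale to the form \eqref{eq:Normal} and let $y$ satisfy \eqref{eq:Diff} with $k=-n$. Define
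\begin{align*}
 (s_1,s_2,s_3,s_4)&=(x_2-x_1,\ x_3-x_2,\ x_4-x_3,\ x_1-x_4),& p&=x_3-x_1,& q&=x_4-x_2,\\
 (w_1,w_2,w_3,w_4)&=(y_1-y_2,\ y_3-y_2,\ y_3-y_4,\ y_1-y_4),& u&=y_1-y_3,& v&=y_2-y_4 .
\end{align*}
These numbers are non-zero, and $w_j=\pm s_j^{-n}$, $u=\pm p^{-n}$, $v=\pm q^{-n}$.

We have $|pq|=R\,|s_1s_2s_3s_4|^{1/2}$. Up to signs, $(s_1,s_2,p)$ and $(s_3,s_4,p)$ are Pl\"ucker triples, so $|p|^2\le R^2|s_1s_2s_3s_4|^{1/2}$ by maximality. The triples $(s_2,s_3,q)$ and $(s_1,s_4,q)$ give the same bound for $|q|^2$. Put $\rho=R^{-n}\le\frac13$ and $W=|w_1w_2w_3w_4|^{1/2}$. Taking $(-n)$th powers, we find $|uv|=\rho W$ and $|u|^2,|v|^2\ge\rho^2W$. Consequently $|u|^2,|v|^2\le W$. From $(W-|u|^2)(W-|v|^2)\ge0$ we obtain
\begin{equation}\label{eq:uv}
 |u|^2+|v|^2\le(1+\rho^2)W\le\tfrac{10}9W .
\end{equation}

\smallskip\noindent\emph{Step 2: hyperbolic coordinates.}
Choose $a,b,a',b'\in\Sigma$ and $P,Q,P',Q'\in\CC^*$ with
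\begin{align*}
 (w_1,w_2,w_3,w_4)&=(Pe^{a},\ Qe^{-b},\ Pe^{-a},\ Qe^{b}),\\
 (s_1,s_2,s_3,s_4)&=(P'e^{a'},\ Q'e^{-b'},\ -P'e^{-a'},\ -Q'e^{b'}).
\end{align*}
The identities $w_1+w_3=w_2+w_4$ and $s_1+s_2+s_3+s_4=0$ become
\[
 c:=P\cosh a=Q\cosh b\qquad\text{and}\qquad c':=P'\sinh a'=Q'\sinh b'.
\]
From $u=w_1-w_2$, $v=w_4-w_1$, $p=s_1+s_2$ and $q=s_2+s_3$ we get
\begin{align*}
 u&=Q\sinh b+P\sinh a,& p&=Q'\cosh b'+P'\cosh a',\\
 v&=Q\sinh b-P\sinh a,& q&=Q'\cosh b'-P'\cosh a'.
\end{align*}
Hence $uv=P^2-Q^2$, $pq=Q'^2-P'^2$, and
\begin{equation}\label{eq:Diag}
\begin{aligned}
 cu&=PQ\sinh(b+a),&\qquad c'p&=P'Q'\sinh(a'+b'),\\
 cv&=PQ\sinh(b-a),& c'q&=P'Q'\sinh(a'-b').
\end{aligned}
\end{equation}

Write $P/Q=\pm e^\delta$ with $\delta\in\Sigma$. Since $W=|PQ|$, we have $|\sinh\delta|=\rho/2\le\frac16$. So $|\delta|<\frac15$ by \eqref{eq:Arc}, and $|P/Q|^{\pm1}\le e^{1/6}<\frac65$. The parallelogram law and \eqref{eq:uv} give $|P\sinh a|^2+|Q\sinh b|^2\le\frac59|PQ|$. Using \eqref{eq:Arc} again, we conclude that
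\begin{equation}\label{eq:Small}
 |\sinh a|^2+|\sinh b|^2\le\tfrac23\qquad\text{and}\qquad|a|^2+|b|^2\le\tfrac{11}{12}.
\end{equation}
Let $Z=Q'/P'$. Then $|Z|^n=|P/Q|$. As $n\ge2$, we have
\begin{equation}\label{eq:Z}
 \sinh a'=Z\sinh b',\qquad\tfrac56\le|Z|^2\le\tfrac65,\qquad|Z-Z^{-1}|^2=R^2\ge3 .
\end{equation}
Finally, $w_1/w_3=\pm(s_1/s_3)^{-n}$ and $w_4/w_2=\pm(s_4/s_2)^{-n}$. So there are integers $m_1,m_2$ with
\[
 na'=\tfrac{i\pi}2m_1-a\qquad\text{and}\qquad nb'=\tfrac{i\pi}2m_2-b .
\]

\smallskip\noindent\emph{Step 3: both integers vanish.}
Suppose first that $m_1\neq0$ and $m_2=0$. Let $\eta=\frac\pi2-|\Im a|$, which is positive by \eqref{eq:Small}. Then $\eta/n\le|\Im a'|\le\pi/2$, so $|\sinh a'|\ge\sin(\eta/n)$. By \eqref{eq:Small},
\[
 |\sinh b|^2\le\tfrac23-\cos^2\eta\le\tfrac23\sin^2\eta ,
\]
and in particular $|\Im b|\le\eta$. The function $\kappa(t)=\sin(t/n)/\sin t$ increases on $(0,\pi/2]$, because $t\cot t$ decreases, and it tends to $1/n$ at $0$. Also $|\sinh(\xi/n)|\le|\sinh\xi|/n$ for real $\xi$. Treating the real and imaginary parts of $b$ separately, we obtain
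\[
 |\sinh b'|^2=|\sinh(b/n)|^2\le\kappa(\eta)^2|\sinh b|^2\le\tfrac23\sin^2(\eta/n)\le\tfrac23|\sinh a'|^2 .
\]
So $|Z|^2\ge\frac32$, contradicting \eqref{eq:Z}. The case $m_1=0$, $m_2\ne0$ leads in the same way to $|Z|^{-2}\ge\frac32$.

Now suppose that $m_1,m_2\neq0$. Then $\Im a'$ and $\Im b'$ are non-zero. Let $\vartheta_1,\vartheta_2\in[0,\pi/2)$ be the angles that $\sinh a'$ and $\sinh b'$ make with the imaginary axis. We have
\[
 \tan\vartheta_1=\tanh|\Re a'|\cdot\cot|\Im a'|\le|\Re a'|/|\Im a'| ,
\]
so $\vartheta_1$ is at most the angle between $na'$ and that axis. The point $na'$ has distance $|a|<\pi/2$ from $i\pi m_1/2$. Hence $\sin\vartheta_1\le2|a|/\pi$, and likewise $\sin\vartheta_2\le2|b|/\pi$. Therefore
\[
 \cos(\vartheta_1+\vartheta_2)\cos(\vartheta_1-\vartheta_2)=1-\sin^2\vartheta_1-\sin^2\vartheta_2\ge1-\frac{11}{3\pi^2}>\frac58 .
\]
Since $\arg Z\equiv\pm\vartheta_1\pm\vartheta_2\pmod\pi$, this implies $|\cos\arg Z|>\frac58$. But then
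\[
 |Z-Z^{-1}|^2=|Z|^2+|Z|^{-2}+2-4\cos^2\arg Z\le\tfrac65+\tfrac56+2-\tfrac{25}{16}<3,
\]
which again contradicts \eqref{eq:Z}. We conclude that $a'=-a/n$ and $b'=-b/n$.

\smallskip\noindent\emph{Step 4: two approximate equations.}
By \eqref{eq:Z}, if one of $a,b$ were $0$, then both would be, and $u=0$. So $a$, $b$ and $c'$ are non-zero. Moreover, $c\ne0$ because $|\sinh a|<1$. By \eqref{eq:Diag}, the numbers $\sigma=b+a$ and $\tau=b-a$ are non-zero. They satisfy $|\sigma|^2+|\tau|^2\le\frac{11}6$.

The equations $w_1=\pm s_1^{-n}$ and $w_4=\pm s_4^{-n}$ now read $P=\pm P'^{-n}$ and $Q=\pm Q'^{-n}$. Thus $Z^n=\pm e^\delta$. We insert $Z$ from \eqref{eq:Z}, and we insert \eqref{eq:Diag} into $(u/v)(p/q)^n=\pm1$. This gives
\[
 \Bigl(\frac{\sinh(a/n)}{\sinh(b/n)}\Bigr)^n=\pm e^\delta
 \qquad\text{and}\qquad
 \frac{\sinh\sigma}{\sinh\tau}\Bigl(\frac{\sinh(\sigma/n)}{\sinh(\tau/n)}\Bigr)^n=\pm1 .
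\]
By \eqref{eq:Ell}, there are $E_1,E_2\in\CC$ with
\begin{align}
 (a/b)^n&=\pm e^{E_1},&|E_1|&\le\tfrac15+\tfrac1{4n}\cdot\tfrac{11}{12}<\tfrac13,\label{eq:E1}\\
 (\sigma/\tau)^{n+1}&=\pm e^{E_2},&|E_2|&\le\tfrac14\bigl(1+\tfrac1n\bigr)\cdot\tfrac{11}6\le\tfrac{11}{16}.\label{eq:E2}
\end{align}

\smallskip\noindent\emph{Step 5: the parity contradiction.}
By \eqref{eq:E1}, we can write $a/b=e^{i\theta}$ with $\theta=\pi j/n+\eps$, where $j\in\Z$, $\eps\in\CC$ and $|\eps|<\frac1{3n}\le\frac16$. Then $\sigma/\tau=(1+e^{i\theta})/(1-e^{i\theta})=i\cot(\theta/2)$ and
\[
 \frac{\cos\Re\theta}{\cosh\Im\theta}=\frac{|\sigma|^2-|\tau|^2}{|\sigma|^2+|\tau|^2}=\tanh\log|\sigma/\tau| .
\]
So \eqref{eq:E2} yields $|\cos\Re\theta|\le\cosh(\frac16)\cdot\frac{11}{16(n+1)}<\frac{0.7}n$. The distance from $\Re\theta$ to $\frac\pi2+\pi\Z$ is therefore less than $\frac\pi2\cdot\frac{0.7}n<\frac{1.1}n$. The distance from $\pi j/n$ to this set is less than $\frac{1.1}n+\frac1{3n}<\frac\pi{2n}$. It is an integer multiple of $\frac\pi{2n}$, so it is $0$. Hence $n$ is even and $\theta\equiv\pm\frac\pi2+\eps\pmod{2\pi}$.

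It follows that $\sigma/\tau=\pm ie^{\mp\chi}$, where $\chi=\log\tan(\frac\pi4+\frac\eps2)=\int_0^\eps dt/\cos t$. On the segment from $0$ to $\eps$ we have $|\cos t|\ge\cos\frac16$, so
\[
 (n+1)|\chi|\le\frac{n+1}{3n\cos(1/6)}<0.51 .
\]
Since $n+1$ is odd, \eqref{eq:E2} now says that $\exp(E_2\pm(n+1)\chi)\in\{i,-i\}$. The exponent has modulus less than $\frac{11}{16}+0.51<\frac\pi2$, so this is impossible.\qed

\section{Proofs of the main results}\label{Sec:Proofs}

\subsection{Reduction to uniform minors}

\begin{proof}[Proof of Theorem~\ref{Thm:AnyField}(i)]
The condition is necessary because powers pass to minors. Suppose that it holds for $X$, and let $f:F_M\to\K$ be the morphism of $X$. In characteristic $2$ there are no signs, and $(\Delta_I(X)^k)_I$ satisfies all three-term relations: those with a vanishing term trivially, the others by assumption. Its support is $M$, so it is a Pl\"ucker vector.

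In any other characteristic, the Fano matroid and its dual are not minors of $M$. The existence of a signed power is preserved by direct sums, by duality and by parallel extensions (append $t$ times a column to the matrix and $t^k$ times that column to its power). So the induced representation of each minor $M'$ in Theorem~\ref{Thm:Found}(iii) has a signed $k$th power. Let $f_{M'}$ be the composition $F_{M'}\to F_M\to\K$. By Lemma~\ref{Lem:Translate}, there is a morphism $g_{M'}$ with $g_{M'}(t)=\pm f_{M'}(t)^k$ for all $t$.

This morphism is unique. Indeed, the signs in \eqref{eq:Sk} are determined by $\lambda$, since two different choices would force one of $2$, $2\lambda^k$, $2(1-\lambda)^k$ to vanish. Hence $g_{M'}$ is determined on all cross ratios. By uniqueness, the $g_{M'}$ are compatible with minor embeddings, so they define a morphism $g:F_M\to\K$. It satisfies $g=\pm f^k$ on each cross ratio, and Lemma~\ref{Lem:Translate} applies.
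\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(i)]
If $Y$ is a signed power, its cross ratios corresponding to $\lambda$ and $1-\lambda$ are $\pm\lambda^k$ and $\pm(1-\lambda)^k$, and their sum is $1$. Conversely, suppose that all cross ratios lie in $S_k$. A minor $U_{2,4}$ can be rescaled to $\left(\begin{smallmatrix}1&0&1&1\\0&1&1&\lambda\end{smallmatrix}\right)$ with $\lambda\in S_k$. Replacing $\lambda$ by the first summand of \eqref{eq:Sk} gives a signed power of it. Large uniform minors have signed powers by Lemma~\ref{Lem:Signs} and duality. Now use Theorem~\ref{Thm:AnyField}(i).
\end{proof}

\subsection{Integer exponents}

\begin{Lemma}\label{Lem:Sk}
Let $\K$ be algebraically closed of characteristic $0$ and let $k\neq1$ be an integer. Then $\frac12\notin S_k$, and $\zeta^{\pm1}\in S_k$ if and only if $3\nmid k$. Moreover, $S_0=\emptyset$, and $|S_k|=s_k>0$ for $|k|\ge2$.
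\end{Lemma}

\begin{proof}
The first claim holds because $2^{1-k}\ne\pm1$. If $3\nmid k$, one of $\pm\zeta^k$ is a primitive sixth root of unity, and its sum with its inverse is $1$. Since $1-\zeta=\zeta^{-1}$, this shows $\zeta^{\pm1}\in S_k$. If $3\mid k$ and $\lambda=\zeta^{\pm1}$, or if $k=0$, then \eqref{eq:Sk} reads $\pm1\pm1=1$, which is false.

The elements of $S_k$ are algebraic, so we may count them in $\CC$. They are the zeros outside $\{0,1\}$ of the four functions $\psi(\lambda)=\eps\lambda^k+\eps'(1-\lambda)^k-1$, where $\eps,\eps'=\pm1$. As the signs in \eqref{eq:Sk} are unique, no two functions share such a zero. For $k\ge2$, two of them have degree $k$ and two have degree $k-1$, and each of $0$ and $1$ is a simple zero of exactly two. This leaves $4k-6$ zeros, counted with multiplicity. For $k<0$, clearing denominators gives four polynomials of degree $2|k|$ that do not vanish at $0$ or $1$.

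A zero $\lambda\notin\{0,1\}$ is multiple exactly when $\eps\lambda^{k-1}=\eps'(1-\lambda)^{k-1}=1$. This forces $|\lambda|=|1-\lambda|=1$, so it happens precisely for $\lambda=\zeta^{\pm1}$ and $k\equiv1\pmod3$. Then $\psi''(\lambda)=k(k-1)\neq0$, so the multiplicity is $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(ii) for $k\neq-1$, and of Corollary~\ref{Cor:Count}]
Let $X$ represent $M$ and have a signed $k$th power $Y$. The entries of $X$ and $Y$ generate a field that embeds into $\CC$. By Lemma~\ref{Lem:Schoenberg}, Proposition~\ref{Prop:Negative} and duality, $M$ has no large uniform minor. So $F_M$ is a tensor product of copies of $\UU$, $\DD$ and $\HH$. By Lemma~\ref{Lem:Translate}(ii), the morphism $f$ of $X$ satisfies $f(z_j)\in S_k$ for all $j$. Lemma~\ref{Lem:Sk} now excludes $\DD$ in all cases, $\HH$ if $3\mid k$, and every factor if $k=0$. By Corollary~\ref{Cor:Classes}, $M$ lies in the stated class.

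For the converse, a totally unimodular matrix is its own signed $0$th power. So let $|k|\ge2$, let $F_M\cong\UU^{\otimes r}\otimes\HH^{\otimes h}$, and let $f:F_M\to\K$ be any morphism with $f(z_j)\in S_k$ for all $j$. On a factor $\UU$, let $g(z_j)$ and $g(z_j')$ be the two summands of \eqref{eq:Sk} for $\lambda=f(z_j)$. On a factor $\HH$, let $g(z_j)$ be the primitive sixth root of unity among $\pm f(z_j)^k$. This defines a morphism $g$ as in Lemma~\ref{Lem:Translate}(i).

Hence the rescaling classes with a signed power correspond exactly to these morphisms $f$. There are $s_k$ choices for each factor $\UU$. For each factor $\HH$ there are two choices if $3\nmid k$, and none otherwise.
\end{proof}

For $k=-1$ we use three standard results. Every matroid is built from $3$-connected minors of itself by direct sums and $2$-sums \cite[Section~8.3]{Oxley}. The matroids with a representation whose non-zero maximal minors lie in a fixed subgroup of $\K^*$ containing $-1$ are closed under these two operations \cite{SW}. Finally, Kahn \cite{Kahn} proved that any two $\F_4$-representations of a $3$-connected matroid agree up to rescaling and a field automorphism.

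\begin{proof}[Proof of Theorem~\ref{Thm:Main}(ii) for $k=-1$]
Solving the four quadratic equations \eqref{eq:Sk} gives
\begin{equation}\label{eq:G}
 S_{-1}=\{\zeta^{\pm1}\}\cup G,\qquad G=\{\varphi^{\pm1},\ \varphi^{\pm2},\ -\varphi^{\pm1}\}.
\end{equation}
Let $\Gamma\subseteq\K^*$ be the group generated by $\varphi$ and $\zeta$. A matroid in the stated class has a Pl\"ucker vector with entries in $\Gamma\cup\{0\}$. The automorphism of $\Q(\varphi,\zeta)$ with $\varphi\mapsto-\varphi^{-1}$ and $\zeta\mapsto\zeta^{-1}$ maps this vector to a signed $(-1)$st power of it.

Conversely, let $X$ have a signed $(-1)$st power. We may assume that its matroid $M$ is $3$-connected. By Theorem~\ref{Thm:Found}(i), we can rescale $X$ so that its non-zero Pl\"ucker coordinates lie in the group generated by $-1$ and its cross ratios, a subgroup of $\Gamma$. If all cross ratios lie in $G$, then $M$ is golden-mean. If all lie in $\{\zeta^{\pm1}\}$, then $M$ is sixth-root-of-unity.

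Suppose that both kinds occur, and let $\omega\in\F_4\setminus\F_2$. The ring $\Z[\varphi,\zeta]\cong\Z[s,t]/(s^2-s-1,\,t^2-t+1)$ has two homomorphisms to $\F_4$ with $\varphi\mapsto\omega$, given by $\zeta\mapsto\omega$ and $\zeta\mapsto\omega^2$. Since $\Gamma$ consists of units, they yield two $\F_4$-representations of $M$. These agree on one cross ratio and differ on another. However, a rescaling fixes every cross ratio, and the non-trivial automorphism of $\F_4$ moves every cross ratio. This contradicts Kahn's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:AnyField}(ii)]
Let $k\ne\pm1$. The proof of Theorem~\ref{Thm:Main} works in any characteristic other than $2$ and $3$, provided that three statements hold over the algebraic closure of $\K$:
\begin{itemize}
\item no representation of $U_{2,5}$ has all its cross ratios in $S_k$;
\item $\frac12\notin S_k$;
\item $S_k\neq\emptyset$ if $k\neq0$.
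\end{itemize}
For fixed $k$, these are first-order sentences in the language of fields. They hold in characteristic $0$ by Lemmas~\ref{Lem:Schoenberg}, \ref{Lem:Signs} and~\ref{Lem:Sk} and Proposition~\ref{Prop:Negative}. By the Lefschetz principle, they hold in all algebraically closed fields of sufficiently large characteristic.
\end{proof}

\subsection{Real exponents}

\begin{proof}[Proof of Theorem~\ref{Thm:Real}]
In a real Pl\"ucker triple, the largest modulus is the sum of the other two. So the moduli are proportional to $1,t,1+t$ for some $t\ge1$. In an absolute $k$th power they become $1,t^k,(1+t)^k$, of which $1$ is the largest. Hence $t=t_k$, and the condition is necessary. Note that $t_k=\varphi$ means $\varphi^k+\varphi^{2k}=1$, which holds only for $k=-1$.

For $k=-1$, the condition says that all cross ratios lie in the set $G$ from \eqref{eq:G}. It is sufficient by Theorem~\ref{Thm:Main}(i), and by Theorem~\ref{Thm:Found}(i) it implies that the matroid is golden-mean. Every golden-mean matroid occurs, because $\varphi\mapsto-\varphi^{-1}$ inverts the elements $\pm\varphi^i$ up to sign.

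Let $k\neq-1$ and let $X$ satisfy the condition. By Lemma~\ref{Lem:Pentagon} and duality, its matroid $M$ has no large uniform minor. The foundation has no factor $\HH$, since $X$ is real. It has no factor $\DD$ by Lemma~\ref{Lem:Translate}(ii), since the cross ratio $\frac12$ corresponds to $t=1$. So all factors are $\UU$, and $M$ is near-regular. For $\lambda=f(z_j)$, one of the numbers $1,|\lambda|^k,|1-\lambda|^k$ is the sum of the other two. We can therefore choose $g(z_j)=\pm|\lambda|^k$ and $g(z_j')=\pm|1-\lambda|^k$ with sum $1$, and Lemma~\ref{Lem:Translate}(i) gives an absolute power over $\R$. For any near-regular matroid, the same construction applies to the morphism with $f(z_j)=-t_k$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Complex}]
Let $X$ have an absolute $k$th power. The inequality for $\lambda$ is the triangle inequality for the corresponding cross ratio of the power. By Lemma~\ref{Lem:Schoenberg} and duality, the matroid $M$ has no large uniform minor. Let $f,g$ be as in Lemma~\ref{Lem:Translate}(i). A factor $\DD$ would give $f(z_j)=g(z_j)=\frac12$ and hence $k=1$. So $M$ is sixth-root-of-unity by Corollary~\ref{Cor:Classes}.

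Conversely, let $M$ be sixth-root-of-unity and suppose that the inequalities hold. All factors of $F_M$ are $\UU$ or $\HH$. On a factor $\HH$ we take $g=f$, which is allowed as $|f(z_j)|=1$. On a factor $\UU$, the number $\lambda=f(z_j)$ is a cross ratio by Lemma~\ref{Lem:Translate}(ii). The inequalities for $\lambda$, $1/\lambda$ and $1/(1-\lambda)$ are the three triangle inequalities for $1,|\lambda|^k,|1-\lambda|^k$. So there is $\mu\in\CC\setminus\{0,1\}$ with $|\mu|=|\lambda|^k$ and $|1-\mu|=|1-\lambda|^k$, and we set $g(z_j)=\mu$. By Lemma~\ref{Lem:Translate}(i), $X$ has an absolute $k$th power. Finally, a matrix whose non-zero maximal minors are sixth roots of unity is its own absolute $k$th power.
\end{proof}

\end{document}
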